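\documentclass[aps,pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ii}{{\rm i}}
\newcommand{\T}{{\rm T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Noise threshold for classical-like quantum dynamics\\ in minimal probability representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work, we determine how much noise is needed to turn quantum dynamics into a classical Markov process for the outcome probabilities of a minimal informationally complete measurement, when the measurement is chosen optimally.
For a $d$-level system with a traceless Hamiltonian $H$, the critical depolarization rate is $[2d^3\,\tr H^2/(d^2-1)]^{1/2}$.
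This value is exact in every dimension for all Hamiltonians with distinct Bohr frequencies and for a spin in a magnetic field.
For every other Hamiltonian it holds up to a factor $1+O(d^{-1}\ln d)$.
A suitably rotated symmetric measurement (SIC-POVM) is optimal up to a factor $O(\ln d)$.
For arbitrary Markovian noise we give one necessary and one sufficient condition in terms of the spectrum of the generator, and for a qubit we find the entire boundary between classical-like and nonclassical generators.
\end{abstract}
\maketitle

\section{Introduction}

A quantum state can be replaced by the outcome distribution of one informationally complete measurement.
Negative numbers cannot be eliminated from such a description~\cite{Ferrie2008}: they reappear in the matrices of channels and measurements, and their size governs the cost of simulation by sampling~\cite{Pashayan2015}.
Noise reduces this negativity, and it is natural to ask how much noise removes it from the equation of motion.

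Kiktenko \emph{et al.}~\cite{Kiktenko2020} wrote the Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) equation~\cite{Gorini1976,Lindblad1976} in terms of the probabilities of a symmetric informationally complete positive operator-valued measure (SIC-POVM)~\cite{Renes2004}.
They showed that the evolution is stochastic exactly when the generator has no negative off-diagonal elements, and that this never happens for nontrivial unitary dynamics.
Their criterion tests one given measurement and leaves open how strong the noise has to be.
Yashin \emph{et al.}~\cite{Yashin2020} extended the formalism to all minimal informationally complete POVMs (MIC-POVMs).
For several noise models of a spin $1/2$ they found that a general MIC-POVM can need less noise than a SIC-POVM.
More recently, noise thresholds for spin systems were obtained in particular overcomplete representations~\cite{Loio2026,Slezak2026}, including an exact criterion for the Pauli parity frame~\cite{Slezak2026}.
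We are not aware of an analytic threshold in general dimension that is optimized over the representation.

Our tools come from the inverse eigenvalue problem for nonnegative matrices.
The trace inequality of Loewy and London~\cite{Loewy1978} and Johnson~\cite{Johnson1981} restricts the spectrum of such a matrix.
Laffey and \v{S}migoc~\cite{Laffey2006} proved that it is essentially the only restriction when all eigenvalues but one lie in the left half-plane (see also Ref.~\cite{Ellard2017}).
However, their matrices have one Jordan block per eigenvalue, whereas the generators of interest here are diagonalizable and, for $d\geq3$, degenerate.
The gluing method of \v{S}migoc~\cite{Smigoc2004} controls the Jordan form and has given sufficient conditions for such spectra~\cite{Alfaro2023}.
For an exact threshold we need diagonalizable matrices that saturate the trace inequality, and their construction is the main technical step below.

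In this work, we carry out the optimization over all MIC-POVMs.
Our main result, Theorem~\ref{thm:main}, identifies the critical depolarization rate for a Hamiltonian $H$ with traceless part $H_0$ as
\begin{equation}\label{eq:Gamma}
\Gamma(H):=\sqrt{\frac{2d^3}{d^2-1}\,\tr H_0^2}.
\end{equation}
The formula is exact on an open set of Hamiltonians of full measure in every dimension, and for equidistant spectra.
It is asymptotically exact, uniformly in $H$, as $d\to\infty$.
The results are collected in Table~\ref{tbl:1}.

The paper proceeds in the following order.
In Sec.~\ref{sec:rep}, we reduce the choice of a measurement to a matrix problem.
In Sec.~\ref{sec:general}, we derive conditions valid for arbitrary noise.
In Sec.~\ref{sec:depol}, we establish the threshold~\eqref{eq:Gamma} and compare it with that of SIC-POVMs.
In Sec.~\ref{sec:qubit}, we classify qubit generators.
Section~\ref{sec:conclusion} contains a summary and open questions.

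\begin{table*}[t]
\begin{tabular}{|p{0.32\linewidth}|p{0.16\linewidth}|p{0.46\linewidth}|}
\hline
Dynamics & Measurements & Result\\ \hline
Arbitrary GKSL generator & all MIC-POVMs & necessary condition (Theorem~\ref{thm:nec}) and sufficient condition (Theorem~\ref{thm:suf})\\ \hline
Depolarization, distinct Bohr frequencies & all MIC-POVMs & critical rate $\Gamma(H)$\\ \hline
Depolarization, equal level spacing $\omega$ & all MIC-POVMs & critical rate $\Gamma(H)=d^2\omega/\sqrt6$\\ \hline
Depolarization, any $H$ & all MIC-POVMs & critical rate between $\Gamma(H)$ and $[1+(4+\ln d)/(4d)]\,\Gamma(H)$\\ \hline
Depolarization, any $H$ & rotations of a SIC-POVM & critical rate between $\Gamma(H)$ and $(12\ln d+3)\,\Gamma(H)$\\ \hline
Arbitrary qubit generator & all MIC-POVMs & critical frequency given by Eq.~\eqref{eq:Omega}\\ \hline
\end{tabular}
\caption{Conditions for classical-like dynamics.}
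\label{tbl:1}
\end{table*}

\section{Probability representation of Markovian generators}\label{sec:rep}

Here we fix the notation and show that the search for a measurement is a question about similarity of matrices.
Throughout, $d\geq2$ is the Hilbert-space dimension, $n:=d^2$, and $\hbar=1$.

\subsection{Representation of states and generators}

A MIC-POVM is a set of $n$ linearly independent operators $E_i\geq0$ with $\sum_iE_i={\bf 1}$.
The map $X\mapsto(\tr E_iX)_{i=1}^n$ is a linear bijection from Hermitian operators onto $\mathbb{R}^n$, and it sends a state $\rho$ to a probability vector $p$.
A time-independent GKSL equation $\dot\rho=L(\rho)$ becomes $\dot p={\bf L}p$, where ${\bf L}$ is real and has zero column sums.

A real square matrix is called \emph{Metzler} if its off-diagonal elements are nonnegative.
A Metzler matrix with zero column sums is a \emph{Kolmogorov generator}.
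By Theorem~1 of Ref.~\cite{Kiktenko2020}, whose proof applies to any MIC-POVM, $e^{{\bf L}t}$ is stochastic for all $t>0$ if and only if ${\bf L}$ is a Kolmogorov generator.
Equivalently, the negativity
\begin{equation}
\mathcal{N}({\bf L}):=\max_{i\neq j}\max(0,-{\bf L}_{i,j})
\end{equation}
vanishes.
We call $L$ \emph{classical-like} if this happens for at least one MIC-POVM.

Let $L|_0$ be the restriction of $L$ to traceless Hermitian operators.
We write its eigenvalues as $-\gamma_k+\ii\omega_k$, $k=1,\ldots,n-1$, where $\gamma_k\geq0$, and put
\begin{equation}
W^2:=\sum_k\omega_k^2,\qquad \bar\gamma:=\frac{1}{n-1}\sum_k\gamma_k,
\end{equation}
as well as $\gamma_{\min}:=\min_k\gamma_k$ and $\omega_{\max}:=\max_k|\omega_k|$.

For a matrix ${\bf A}$ with equal column sums, ${\bf A}|_0$ is its restriction to vectors whose components sum to zero.
The symbol $\sim$ denotes similarity, ${\bf I}$ is the identity matrix, and ${\bf e}$ is the vector of ones.
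We will often use the $n\times n$ Kolmogorov generator
\begin{equation}
{\bf D}:=\frac1n{\bf e}{\bf e}^\T-{\bf I},\qquad {\bf D}|_0=-{\bf I}.
\end{equation}

\subsection{Reduction to an inverse eigenvalue problem}

\begin{lemma}\label{lem:red}
If $L$ is classical-like, then $L|_0\sim{\bf Q}|_0$ for some $n\times n$ Kolmogorov generator ${\bf Q}$.
Conversely, if $L|_0\sim{\bf Q}|_0$ for a Kolmogorov generator with a strictly positive stationary distribution $\pi$, then $L$ is classical-like.
\end{lemma}
\begin{proof}
For the first statement take ${\bf Q}={\bf L}$.
For the second, let $T$ be a real invertible map with $TL|_0={\bf Q}|_0T$, and let $\rho_*$ be a stationary state of $L$.
For $\epsilon>0$ define
\begin{equation}
\Phi(X):=\pi\,\tr X+\epsilon\,T(X-\rho_*\tr X).
\end{equation}
This is a bijection onto $\mathbb{R}^n$ with $\Phi L={\bf Q}\Phi$ and ${\bf e}^\T\Phi(X)=\tr X$.
The Hermitian operators defined by $\tr(E_iX)=\Phi(X)_i$ are therefore linearly independent and sum to ${\bf 1}$.
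Since $E_i=\pi_i{\bf 1}+O(\epsilon)$, they are positive for small $\epsilon$.
In this MIC-POVM we have ${\bf L}={\bf Q}$.
\end{proof}

We use the lemma together with the following consequence of the Perron-Frobenius theorem.
Let ${\bf A}$ be an irreducible Metzler matrix whose largest real eigenvalue (the Perron root) is $g$.
Conjugation by the diagonal matrix built from its positive left eigenvector makes all column sums equal to $g$ and preserves the diagonal.
We refer to this step as \emph{normalization}.
After it, ${\bf A}-g{\bf I}$ is a Kolmogorov generator with a strictly positive stationary distribution.

\section{Classical-like dynamics under arbitrary noise}\label{sec:general}

Here we bound the set of classical-like generators from the outside and from the inside.

\subsection{Necessary condition}

For an $s\times s$ Metzler matrix ${\bf A}$ one has~\cite{Loewy1978,Johnson1981}
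\begin{equation}\label{eq:JLL}
\tr{\bf A}^2\geq\sum_i{\bf A}_{i,i}^2\geq\frac1s(\tr{\bf A})^2 .
\end{equation}
This gives a bound on the negativity that is independent of the measurement.

\begin{theorem}\label{thm:nec}
For every GKSL generator and every MIC-POVM,
\begin{equation}\label{eq:nec}
W^2\leq\sum_k(\gamma_k-\bar\gamma)^2+\frac{n-1}{n}\left[\bar\gamma+n\mathcal{N}({\bf L})\right]^2 .
\end{equation}
\end{theorem}
\begin{proof}
The matrix ${\bf L}+n\mathcal{N}({\bf L}){\bf D}$ is Metzler.
Its eigenvalues are $0$ and $-\gamma_k'+\ii\omega_k$, where $\gamma_k'=\gamma_k+n\mathcal{N}({\bf L})$.
Equation~\eqref{eq:JLL} gives $W^2\leq\sum_k\gamma_k'^2-n^{-1}(\sum_k\gamma_k')^2$, which is Eq.~\eqref{eq:nec}.
\end{proof}

\subsection{Sufficient condition}

Let us call a Metzler matrix with all column sums equal to $g$ a \emph{$g$-matrix}.
The next lemma is a form of \v{S}migoc's gluing construction~\cite{Smigoc2004}.

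\begin{lemma}\label{lem:glue}
Let ${\bf N}$ be a $g'$-matrix and let ${\bf X}$ be a $g$-matrix with ${\bf X}_{1,1}=g'$.
Then there is a $g$-matrix ${\bf N}'$ with ${\bf N}'|_0\sim{\bf N}|_0\oplus{\bf X}|_0$.
It is irreducible if ${\bf N}$ and ${\bf X}$ are.
\end{lemma}
\begin{proof}
Take a probability vector $\pi$ with ${\bf N}\pi=g'\pi$, and write
\begin{equation}
{\bf X}=\begin{bmatrix}g'&x^\T\\ y&{\bf Z}\end{bmatrix},\qquad
{\bf N}':=\begin{bmatrix}{\bf N}&\pi x^\T\\ y{\bf e}^\T&{\bf Z}\end{bmatrix}.
\end{equation}
Then ${\bf N}'$ is a $g$-matrix.
It acts as ${\bf N}|_0$ on the vectors $(v,0)$ with ${\bf e}^\T v=0$.
The vectors $(\alpha\pi,v)$ form a complementary invariant subspace, on which it acts as ${\bf X}$ does on $(\alpha,v)$.
This identification preserves the sum of components, which proves the similarity.
If both matrices are irreducible, then $\pi>0$ and the graph of ${\bf N}'$ is strongly connected.
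\end{proof}

\begin{theorem}\label{thm:suf}
A GKSL generator is classical-like whenever
\begin{equation}\label{eq:suf}
\gamma_{\min}^2>W^2+\left(2+\tfrac12\ln d\right)\omega_{\max}^2 .
\end{equation}
\end{theorem}
\begin{proof}
Write $L|_0=S+K$, where $S$ is diagonalizable over $\mathbb{C}$, $K$ is nilpotent, and $SK=KS$.
Let the nonreal eigenvalues of $S+\gamma_{\min}$ be $-\eta_k\pm\ii\nu_k$, $k=1,\ldots,m$, where $\eta_k\geq0$ and $\nu_1\geq\dots\geq\nu_m>0$.
Then $W^2=2\sum_k\nu_k^2$ and $2m<d^2$.

First, we realize the real eigenvalues $-\xi_j\leq0$ of $S+\gamma_{\min}$.
Let ${\bf N}_0$ be the Kolmogorov generator with one absorbing state and, for each $j$, one state that decays into it at rate $\xi_j$.
Then ${\bf N}_0|_0\sim{\rm diag}(-\xi_j)$.

Next, we attach the complex pairs one at a time.
Put $g_0:=0$ and define $a_k>0$ and $g_k$ by
\begin{equation}\label{eq:rec}
a_k^2+2a_kg_{k-1}=\nu_k^2,\qquad g_k:=g_{k-1}+2a_k .
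\end{equation}
With $\beta_k:=2a_k[(g_{k-1}+\eta_k)^2+\nu_k^2]>0$, the matrix
\begin{equation}
{\bf X}_k:=\begin{bmatrix}g_{k-1}&1&0\\0&a_k-\eta_k&1\\ \beta_k&2a_k\eta_k&a_k-\eta_k\end{bmatrix}
\end{equation}
is irreducible and Metzler.
By Eq.~\eqref{eq:rec}, its characteristic polynomial is
\begin{multline}
(x-g_{k-1})\left[(x-a_k+\eta_k)^2-2a_k\eta_k\right]-\beta_k\\
=(x-g_k)\left[(x+\eta_k)^2+\nu_k^2\right].
\end{multline}
After normalization, ${\bf X}_k$ is a $g_k$-matrix with first diagonal element $g_{k-1}$.
Applying Lemma~\ref{lem:glue} $m$ times gives an $n\times n$ $g_m$-matrix ${\bf N}_m$ with ${\bf N}_m|_0\sim S+\gamma_{\min}$.

We now show that $g_m<\gamma_{\min}$.
This is clear for $m=0$, so let $m\geq1$.
Equation~\eqref{eq:rec} gives $g_k^2=g_{k-1}^2+2\nu_k^2+2a_k^2$.
Hence $g_{k-1}^2\geq2(k-1)\nu_k^2$ and
\begin{equation}
(a_k+2g_{k-1})^2\geq\nu_k^2+4g_{k-1}^2\geq(8k-7)\nu_k^2 .
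\end{equation}
Since $a_k=\nu_k^2/(a_k+2g_{k-1})$, we get $a_k^2\leq\nu_k^2/(8k-7)$.
By convexity,
\begin{equation}
\sum_{k=2}^m\frac{1}{8k-7}\leq\int_{3/2}^{m+1/2}\!\!\frac{dx}{8x-7}=\frac18\ln\frac{8m-3}{5},
\end{equation}
which is at most $\frac14\ln d$.
Thus $g_m^2=W^2+2\sum_ka_k^2$ does not exceed the right-hand side of Eq.~\eqref{eq:suf}.

Consequently,
\begin{equation}
{\bf Q}:={\bf N}_m-g_m{\bf I}+(\gamma_{\min}-g_m){\bf D}
\end{equation}
is a Kolmogorov generator with strictly positive off-diagonal elements, and ${\bf Q}|_0=TST^{-1}$ for some real $T$.

Finally, we restore the Jordan blocks by the perturbation argument of Minc~\cite{Minc1981}.
For small $\epsilon>0$, the matrix ${\bf Q}-\epsilon TKT^{-1}{\bf D}$ still has zero column sums and positive off-diagonal elements.
Its restriction is similar to $S+\epsilon K\sim S+K$, so Lemma~\ref{lem:red} applies.
\end{proof}

The same construction shows that only oscillating modes can obstruct a classical description.

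\begin{corollary}\label{cor:real}
Every GKSL generator with a real spectrum is classical-like.
\end{corollary}
\begin{proof}
The semigroup $e^{Lt}$ is bounded, so the eigenvalue $0$ has no nontrivial Jordan blocks.
Hence $L|_0\sim M\oplus0$, where $M$ has negative eigenvalues and the zero block has some size $k\geq0$.
The above proof with $m=0$ works for any matrix size and gives an irreducible Kolmogorov generator ${\bf Q}'$ with ${\bf Q}'|_0\sim M$.
Adding $k$ isolated states gives a generator ${\bf Q}$ with ${\bf Q}|_0\sim L|_0$ and a strictly positive stationary distribution.
\end{proof}

\section{Threshold for depolarizing noise}\label{sec:depol}

Here we study the family of generators
\begin{equation}\label{eq:depol}
L_\gamma(\rho)=-\ii[H,\rho]+\gamma\,(\tau\,\tr\rho-\rho),
\end{equation}
where $H_0\neq0$ and $\tau$ is a fixed state.
Depolarization corresponds to $\tau={\bf 1}/d$, but $L_\gamma|_0$ does not depend on $\tau$.
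It is diagonalizable, with the eigenvalue $-\gamma$ taken $d-1$ times and the eigenvalues $-\gamma+\ii(\varepsilon_a-\varepsilon_b)$, $a\neq b$, where $\varepsilon_a$ are the energy levels.
Therefore
\begin{equation}\label{eq:W}
W^2=2d\,\tr H_0^2=\frac{n-1}{n}\Gamma(H)^2,\qquad \omega_{\max}^2\leq\frac{W^2}{d}.
\end{equation}

If $L_\gamma$ is represented by a Kolmogorov generator ${\bf Q}$, then Lemma~\ref{lem:red} applied to ${\bf Q}+\kappa{\bf D}$ shows that $L_{\gamma+\kappa}$ is classical-like for all $\kappa>0$.
The classical-like rates thus form a half-line, whose end point we denote by $\gamma_{\rm c}(H)$.

\begin{theorem}\label{thm:main}
For every $d\geq2$ and every Hamiltonian,
\begin{equation}\label{eq:main}
\Gamma(H)\leq\gamma_{\rm c}(H)\leq\left(1+\frac{4+\ln d}{4d}\right)\Gamma(H).
\end{equation}
Suppose in addition that either (i) the Bohr frequencies $\varepsilon_a-\varepsilon_b$, $a\neq b$, are pairwise distinct, or (ii) the levels are nondegenerate and equidistant.
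Then $L_\gamma$ is classical-like if and only if $\gamma\geq\Gamma(H)$.
\end{theorem}
\begin{proof}
All $\gamma_k$ equal $\gamma$, so Theorem~\ref{thm:nec} and Eq.~\eqref{eq:W} give
\begin{equation}\label{eq:negbound}
\mathcal{N}({\bf L})\geq\frac{\Gamma(H)-\gamma}{d^2}
\end{equation}
for every MIC-POVM.
This proves the lower bound.
Theorem~\ref{thm:suf} and Eq.~\eqref{eq:W} give $\gamma_{\rm c}^2\leq W^2[1+(4+\ln d)/(2d)]$, which implies the upper bound.
It remains to show that $L_\gamma$ is classical-like at $\gamma=\Gamma(H)$ in cases (i) and (ii).
This is done in Secs.~\ref{ssec:generic} and~\ref{ssec:spin}.
\end{proof}

In both constructions we choose the unit of time so that
\begin{equation}\label{eq:units}
\gamma=\Gamma(H)=n,\qquad W^2=n(n-1).
\end{equation}

\subsection{Hamiltonians with distinct Bohr frequencies}\label{ssec:generic}

A qubit is covered by case (ii), so let $d\geq3$.
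Put
\begin{equation}
m:=\frac{d(d-1)}2,\quad z:=d-1,\quad r:=(d-2)^2\geq1,
\end{equation}
so that $n=2m+z+1=4z+r$.
Let $\nu_1,\ldots,\nu_m$ be the positive Bohr frequencies, and define
\begin{equation}
P(x):=(x-n+1)\prod_{k=1}^m\left[(x+1)^2+\nu_k^2\right].
\end{equation}
The roots of $P$ are simple and differ from $-1$.

It suffices to find an irreducible, diagonalizable, entrywise nonnegative matrix ${\bf A}$ with characteristic polynomial $(x+1)^zP(x)$.
Indeed, its Perron root is $n-1$.
After normalization, ${\bf Q}={\bf A}-(n-1){\bf I}$ satisfies ${\bf Q}|_0\sim L_\gamma|_0$, and Lemma~\ref{lem:red} applies.

The idea is to store each copy of the eigenvalue $-1$ in its own cycle of length four, in a mode that does not couple to the remaining states.
All other eigenvalues are then put in place by one rank-one feedback term, as in pole placement for linear systems.

Let ${\bf C}$ be the cyclic shift of the standard basis of $\mathbb{R}^4$, ${\bf C}e_j=e_{j+1}$.
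From $(x^4-1)(x-{\bf C})^{-1}=x^3+x^2{\bf C}+x{\bf C}^2+{\bf C}^3$ we obtain
\begin{equation}
(e_3+e_4)^\T(x-{\bf C})^{-1}e_1=\frac{x+1}{x^4-1}=\frac{1}{q(x)},
\end{equation}
where $q(x):=x^3-x^2+x-1$.
The vector $v=(1,-1,1,-1)^\T$ satisfies
\begin{equation}\label{eq:dark}
{\bf C}v=-v,\qquad(e_3+e_4)^\T v=0.
\end{equation}

Consider $z+r$ blocks ${\bf B}_l$ with input vectors $u_l$ and output vectors $w_l$.
For $l\leq z$ take $({\bf B}_l,u_l,w_l)=({\bf C},e_1,e_3+e_4)$.
For $l>z$ take the one-dimensional triple $(0,1,1)$.
Let ${\bf B}$ be the $n\times n$ matrix with diagonal blocks ${\bf B}_l$, blocks $u_{l+1}w_l^\T$ in positions $(l+1,l)$, and zeros elsewhere.
Let $u$ and $w$ be the vectors $u_1$ and $w_{z+r}$, padded with zeros.
The corner block of the resolvent is a product along the chain, so
\begin{equation}\label{eq:transfer}
w^\T(x-{\bf B})^{-1}u=\frac1{G(x)},\qquad G(x):=x^rq(x)^z .
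\end{equation}
Also $\det(x-{\bf B})=(x+1)^zG(x)$.

Both $G$ and $P$ are monic of degree $2m+1$, so $R:=G-P$ has degree at most $2m$.
The following fact is proved in Appendix~\ref{app:coef}.

\begin{lemma}\label{lem:coef}
All coefficients of $R$ are nonnegative, and $R(0)>0$.
\end{lemma}

We now set
\begin{equation}\label{eq:A}
{\bf A}:={\bf B}+u\,w^\T R({\bf B})
\end{equation}
and check the required properties.

\begin{enumerate}
\item \emph{Nonnegativity and irreducibility.}
By Lemma~\ref{lem:coef}, ${\bf A}\geq{\bf B}+R(0)uw^\T\geq0$ entrywise.
The graph of the middle matrix consists of strongly connected blocks joined in a ring.

\item \emph{Characteristic polynomial.}
Expanding Eq.~\eqref{eq:transfer} at infinity shows that $w^\T{\bf B}^iu=0$ for $i<2m$.
Hence $w^\T{\bf B}^j(x-{\bf B})^{-1}u=x^j/G(x)$ for $j\leq2m$.
The determinant formula for a rank-one update gives
\begin{equation}
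\begin{split}
\det(x-{\bf A})&=(x+1)^zG\,(1-R/G)\\&=(x+1)^zP(x).
\end{split}
\end{equation}

\item \emph{Diagonalizability.}
For $l\leq z$, let $v_l$ be the vector $v$ placed in the $l$th block.
Then ${\bf B}v_l=-v_l$ by Eq.~\eqref{eq:dark}, and $w^\T R({\bf B})v_l=R(-1)w^\T v_l=0$.
So ${\bf A}$ has $z$ independent eigenvectors with eigenvalue $-1$, and its other eigenvalues are simple.
\end{enumerate}
This proves case (i).

\subsection{Spin in a magnetic field}\label{ssec:spin}

For level spacing $\omega$ we have $\tr H_0^2=\omega^2d(d^2-1)/12$, and so
\begin{equation}
\Gamma(H)=\frac{d^2\omega}{\sqrt6}.
\end{equation}
In the units~\eqref{eq:units}, $\omega=\sqrt6$.
The spectrum of $L_\gamma|_0+\gamma$ is the union, with multiplicities, of the lists
\begin{equation}
\Lambda_l:=(\ii\sqrt6\,k)_{k=-l}^{l},\qquad l=1,\ldots,d-1 .
\end{equation}

We use the following theorem of Ellard and \v{S}migoc (Theorem~2.1 and Lemma~2.2 of Ref.~\cite{Ellard2017}).
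Let $(\lambda_1,\ldots,\lambda_s)$ be closed under conjugation, with $\lambda_1\geq0$ and ${\rm Re}\,\lambda_i\leq0$ for $i\geq2$.
Let $a_1\geq\dots\geq a_s\geq0$ satisfy $\sum_ia_i=\sum_i\lambda_i$ and $\sum_ia_i^2\leq\sum_i\lambda_i^2$.
Then there is a nonnegative matrix with eigenvalues $\lambda_i$, diagonal elements $a_i$, ones on the superdiagonal, and all other nonzero elements in the last row.
Its $(s,1)$ element equals $-\prod_i(a_1-\lambda_i)$.

Take $s=2l+2$, the eigenvalue $\lambda_1=(l+1)^2$ followed by $\Lambda_l$, and the diagonal $(l^2,1,\ldots,1)$.
Both lists sum to $(l+1)^2$, and
\begin{equation}
\begin{split}
\sum_i\lambda_i^2&=(l+1)^4-2l(l+1)(2l+1)\\&=l^4+2l+1=\sum_ia_i^2 .
\end{split}
\end{equation}
The resulting matrix ${\bf X}_l$ is diagonalizable, because its eigenvalues are distinct.
It is irreducible, because $l^2$ is not an eigenvalue and so the $(s,1)$ element is nonzero.
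After normalization it is an $(l+1)^2$-matrix with first diagonal element $l^2$.

Start from the $1\times1$ matrix $[1]$ and apply Lemma~\ref{lem:glue} with ${\bf X}_1,\ldots,{\bf X}_{d-1}$ in turn.
This gives an irreducible $n$-matrix ${\bf N}$ with ${\bf N}|_0\sim L_\gamma|_0+n$.
Lemma~\ref{lem:red} applies to ${\bf Q}={\bf N}-n{\bf I}$, which completes the proof of Theorem~\ref{thm:main}.
An explicit optimal measurement for $d=2$ is given in Appendix~\ref{app:qubit}.

\subsection{Comparison with SIC-POVMs and overcomplete frames}

Let $\{\Pi_i/d\}$ be a SIC-POVM, that is, let $\Pi_i$ be $n$ rank-one projectors with $\tr(\Pi_i\Pi_j)=1/(d+1)$ for $i\neq j$.
For $\tau={\bf 1}/d$, the generator~\eqref{eq:depol} is represented by ${\bf H}+\gamma{\bf D}$, where~\cite{Kiktenko2020}
\begin{equation}\label{eq:Hsic}
{\bf H}_{i,j}=\frac{d+1}{\ii d}\tr\left(H[\Pi_j,\Pi_i]\right).
\end{equation}
Let $\delta_{\rm quant}(H)$ be the minimum of $\mathcal{N}({\bf H})$ over all rotations $\Pi_i\mapsto U\Pi_iU^\dagger$.
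This is the nonclassicality measure of Ref.~\cite{Kiktenko2020}.\footnote{The definition in Ref.~\cite{Kiktenko2020} is printed with a maximum. We take the minimum, in agreement with its use there as a test of whether negative elements can be removed by a change of basis.}
The best rotation gives a Kolmogorov generator exactly when $\gamma\geq\gamma_{\rm SIC}(H):=d^2\delta_{\rm quant}(H)$.
Corollary~1 of Ref.~\cite{Kiktenko2020} implies that this number is positive.
We can now determine it up to a logarithm.

\begin{corollary}\label{cor:sic}
For every SIC-POVM and every Hamiltonian,
\begin{equation}
\Gamma(H)\leq\gamma_{\rm SIC}(H)\leq(12\ln d+3)\,\Gamma(H).
\end{equation}
\end{corollary}
\begin{proof}
The lower bound is Eq.~\eqref{eq:negbound} at $\gamma=0$.
The upper bound is obtained from a random rotation in Appendix~\ref{app:sic}.
\end{proof}

SIC-POVMs are not exactly optimal in general.
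For a qubit, $\gamma_{\rm SIC}=2\omega$ while $\gamma_{\rm c}=\sqrt{8/3}\,\omega$ (see Appendix~\ref{app:qubit}).

By Eq.~\eqref{eq:W}, $\Gamma(H)>\sqrt d\,\omega_{\max}$, so in large dimensions every mode is strongly overdamped at the threshold.
For comparison, the recent bound of Ref.~\cite{Baumann2026} on the oscillating modes of a Markov generator is satisfied by the spectrum of $L_\gamma$ as soon as $\gamma\geq\omega_{\max}$.

This large threshold is the price of having only $d^2$ outcomes.
As an example, let one qubit of a $d$-dimensional register precess at frequency $\omega$.
The criterion of Ref.~\cite{Slezak2026} for the Pauli parity frame, which has $2(d^2-1)$ elements, then reads $\gamma\geq\omega$.
In contrast, every MIC-POVM requires $\gamma>d\omega/\sqrt2$.

\section{Classification of qubit dynamics}\label{sec:qubit}

Here we treat an arbitrary GKSL generator for $d=2$.
Real spectra are covered by Corollary~\ref{cor:real}.
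Otherwise, $L|_0$ has eigenvalues $-a$ and $-b\pm\ii\omega$ with $\omega>0$, and complete positivity implies $0\leq a\leq2b$~\cite{Kimura2002}.
The spectra of nonnegative $4\times4$ matrices are known~\cite{Torre2007,Benvenuti2014}.
Since we also need to control the stationary distribution, we give a short direct argument.

\begin{theorem}\label{thm:qubit}
Define $\Omega\geq0$ by
\begin{equation}\label{eq:Omega}
\Omega^2:=\frac{b^2}{3}+\frac{[\max(0,3a-2b)]^2}{24}.
\end{equation}
The generator is classical-like if $\omega<\Omega$, and is not classical-like if $\omega>\Omega$.
\end{theorem}
\begin{proof}
First, let ${\bf Q}$ be a $4\times4$ Kolmogorov generator with ${\bf Q}|_0\sim L|_0$.
We show that $\omega\leq\Omega$.
Equation~\eqref{eq:JLL} gives $8\omega^2\leq3a^2-4ab+4b^2$, which is the claim for $3a\geq2b$.
For $3a<2b$, take a real $v\neq0$ with ${\bf Q}v=-av$ and ${\bf e}^\T v=0$.
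Up to an overall sign, either $v$ has exactly one negative component, or it has two of each sign.

In the former case we may assume $v_4=-1$ and $v_1,v_2,v_3\geq0$.
The map $x\mapsto(x_i+v_ix_4)_{i=1}^3$ has kernel $\mathbb{R}v$.
It intertwines ${\bf Q}$ with the $3\times3$ Metzler matrix with elements ${\bf Q}_{i,j}+v_i{\bf Q}_{4,j}$, whose eigenvalues are thus $0$ and $-b\pm\ii\omega$.
Equation~\eqref{eq:JLL} with $s=3$ gives $\omega^2\leq b^2/3$.

In the latter case, let ${\bf Q}_\pm$ be the $2\times2$ principal submatrices on the positive and negative components $v_\pm$.
Their eigenvalues are real.
We have ${\bf Q}_\pm|v_\pm|\geq-a|v_\pm|$ entrywise, so multiplication by a nonnegative left Perron vector shows that both Perron roots are at least $-a$.
Let $x$ be the mean of these two roots, and $y$ the mean of the two other eigenvalues.
Then $x+y=-(a+2b)/2$ and $x\geq-a>-(a+2b)/4$.
In this range $x^2+y^2$ increases with $x$, so
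\begin{equation}
\begin{split}
a^2+2b^2-2\omega^2&=\tr{\bf Q}^2\geq\tr{\bf Q}_+^2+\tr{\bf Q}_-^2\\
&\geq2x^2+2y^2\\
&\geq2a^2+2(b-a/2)^2 .
\end{split}
\end{equation}
Hence $\omega^2\leq ab-3a^2/4\leq b^2/3$.

Next, assume $\omega<\Omega$.
The eigenvalues of $L|_0$ are distinct, so in Lemma~\ref{lem:red} it suffices to match the spectra.
If $3a>2b$, put $c=(a+2b)/4$, $\alpha=a-c>0$, and $\beta=b-c\geq0$.
Then $c=\alpha+2\beta$, $\Omega^2=c\alpha+3\beta^2$, and
\begin{multline}
(x-c)(x+\alpha)[(x+\beta)^2+\omega^2]=x^4-(\Omega^2-\omega^2)x^2\\
-2\beta(\beta^2+\omega^2+c\alpha)x-c\alpha(\beta^2+\omega^2).
\end{multline}
The companion matrix of this polynomial is nonnegative and irreducible.
Normalizing it and subtracting $c{\bf I}$ gives the required ${\bf Q}$.

If $3a\leq2b$, choose $\kappa\in[0,a]$ with $\sqrt3\omega\leq b-\kappa$, taking $\kappa>0$ when $a>0$.
A ring of three states with forward and backward rates $(b-\kappa)/3\pm\omega/\sqrt3$ has eigenvalues $0$ and $-(b-\kappa)\pm\ii\omega$.
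Add a fourth state that decays into the ring at rate $a-\kappa$, and then add $\kappa{\bf D}$.
The result has the required spectrum.
It is irreducible for $a>0$, and for $a=0$ the uniform distribution is stationary.
\end{proof}

For the Bloch equations of a spin precessing at frequency $\omega$, one has $a=1/T_1$ and $b=1/T_2$.
The critical value of $\omega T_2$ is $1/\sqrt3$ for pure dephasing, and it keeps this value as long as $T_2\leq2T_1/3$.
It equals $\sqrt{3/8}$ for depolarization ($T_2=T_1$) and $1$ for amplitude damping ($T_2=2T_1$).

\section{Conclusion}\label{sec:conclusion}

We have passed from a test of classicality in a given probability representation to thresholds optimized over all minimal representations.
For depolarizing noise the threshold is $\Gamma(H)$, exactly for generic and for equidistant spectra, and up to a relative error $(4+\ln d)/(4d)$ for all spectra.
We have also shown that SIC-POVMs lose at most a logarithmic factor, given spectral conditions for arbitrary noise, and located the boundary for all qubit generators.

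These results concern the equation of motion.
The measurements supplied by Lemma~\ref{lem:red} may be very unsharp, and a projective readout is in general still described by a matrix with negative elements.
We therefore make no claim about efficient simulation.

Two questions remain open.
The first is whether $\gamma_{\rm c}(H)=\Gamma(H)$ for every Hamiltonian.
In the units~\eqref{eq:units}, equality in Eq.~\eqref{eq:JLL} forces ${\bf N}={\bf Q}+n{\bf I}$ to satisfy ${\bf N}_{i,j}{\bf N}_{j,i}=\delta_{i,j}$.
When $H$ is proportional to a rank-one projector, this nonnegative $d^2\times d^2$ matrix would have rank $2d-1$.
That is within a factor of two of the lower bound for fooling-set matrices~\cite{Dietzfelbinger1996}, and we do not know whether such matrices exist for all $d$.
The second question is to close the gap between Theorems~\ref{thm:nec} and~\ref{thm:suf} when $d\geq3$ and the decay rates are widely spread, as they are for local noise.

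\appendix

\section{Positivity of the feedback polynomial}\label{app:coef}

Here we prove Lemma~\ref{lem:coef}.
Put $y_k:=1+\nu_k^2$ and
\begin{equation}
\begin{aligned}
f(t)&:=\prod_{k=1}^m(1+2t+y_kt^2)=\sum_jf_jt^j,\\
h(t)&:=(1+t+t^2+t^3)^z=\sum_jh_jt^j .
\end{aligned}
\end{equation}
Then $t^{2m+1}G(1/t)=h(-t)$ and $t^{2m+1}P(1/t)=[1-(n-1)t]f(t)$.
Since $n-1=2m+z$, the coefficient of $x^{2m+1-j}$ in $R$ is
\begin{equation}
R_j=(-1)^jh_j+(2m+z)f_{j-1}-f_j
\end{equation}
for $1\leq j\leq2m+1$.
By Eq.~\eqref{eq:units},
\begin{equation}
Y:=\sum_ky_k=m+\frac{n(n-1)}2=m(d^2+d+1).
\end{equation}

We have $f_1=2m$ and $h_1=z$, so $R_1=0$.
Next, $f_2=Y+2m(m-1)$ and $h_2=z(z+1)/2=m$, so
\begin{equation}
R_2=m+2m(d^2-1)-Y-m(d^2-d-2)=0.
\end{equation}

For $j\geq3$, let $s_i$ be the $i$th elementary symmetric polynomial of the $y_k$.
Then $f_j=\sum_iF(j,i)$, where
\begin{equation}
F(j,i):=2^{j-2i}\binom{m-i}{j-2i}s_i .
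\end{equation}
Comparing consecutive binomial coefficients, we find for $j>2i$ that
\begin{equation}\label{eq:ratio}
F(j,i)\leq\frac{2m}{j-2i}F(j-1,i).
\end{equation}

Let $j$ be odd.
Equation~\eqref{eq:ratio} gives $f_j\leq2mf_{j-1}$, and hence $R_j\geq zf_{j-1}-h_j$.
Write $\preceq$ for coefficientwise comparison.
Since $3z\leq dz=2m$ and $y_k\geq1$,
\begin{equation}
\begin{split}
h'(t)&=z(1+2t+3t^2)(1+t+t^2+t^3)^{z-1}\\
&\preceq z(1+t)^{3z}\preceq z(1+t)^{2m}\preceq zf(t).
\end{split}
\end{equation}
Thus $h_j\leq jh_j\leq zf_{j-1}$ and $R_j\geq0$.

Let $j=2p$ with $2\leq p\leq m$.
By Eq.~\eqref{eq:ratio}, the terms with $i<p$ contribute at most $mf_{j-1}$ to $f_j$.
The remaining term is $s_p$, for which Newton's inequalities give
\begin{equation}
s_p\leq\frac{m-p+1}{p}\,\frac{Y}{m}\,s_{p-1}=\frac{Y}{2pm}F(j-1,p-1).
\end{equation}
Moreover,
\begin{equation}
\frac{Y}{2pm}\leq\frac{d^2+d+1}{4}\leq\frac{d^2+d-2}{2}=m+z .
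\end{equation}
Therefore $f_j\leq(2m+z)f_{j-1}$ and $R_j\geq h_j\geq0$.

Finally, $G(0)=0$ because $r\geq1$, so $R(0)=(n-1)\prod_ky_k>0$.

\section{Random rotation of a SIC-POVM}\label{app:sic}

Here we prove the upper bound of Corollary~\ref{cor:sic}.
We may assume $\tr H=0$, and we write $\|H\|_2^2=\tr H^2$.

If two rank-one projectors have overlap $\tr(\Pi_i\Pi_j)=c$, the nonzero eigenvalues of their commutator are $\pm\ii\sqrt{c(1-c)}$.
With $c=1/(d+1)$, Eq.~\eqref{eq:Hsic} becomes
\begin{equation}
{\bf H}_{i,j}=\frac{1}{\sqrt d}\left(\bra{\phi^+_{ij}}H\ket{\phi^+_{ij}}-\bra{\phi^-_{ij}}H\ket{\phi^-_{ij}}\right),
\end{equation}
where the unit vectors $\phi^\pm_{ij}=\phi^\mp_{ji}$ do not depend on $H$.
There are fewer than $n^2$ of them.
If $Z$ is the largest value of $|\bra\phi H\ket\phi|$ among these vectors, then $\mathcal{N}({\bf H})\leq2Z/\sqrt d$.

Under a Haar-random rotation each $\phi$ is uniformly distributed.
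So $V=\bra\phi H\ket\phi$ is distributed as $\sum_a\varepsilon_aX_a/\Sigma$, where the $X_a$ are independent exponential variables of unit mean and $\Sigma=\sum_aX_a$.
The sum $\Sigma$ is independent of this ratio and has mean $d$.
Take $\theta=1/(2\|H\|_2)$.
Jensen's inequality and the bound $-\ln(1-x)\leq x+x^2$ for $|x|\leq1/2$ give
\begin{equation}
\mathbb{E}e^{\pm\theta dV}\leq\mathbb{E}e^{\pm\theta\Sigma V}=\prod_a\frac1{1\mp\theta\varepsilon_a}\leq e^{1/4}.
\end{equation}
Hence $\mathbb{E}e^{\theta dZ}\leq2n^2e^{1/4}$, and some rotation has $\theta dZ\leq4\ln d+\ln2+1/4$.
For this rotation,
\begin{equation}
d^2\mathcal{N}({\bf H})\leq4\sqrt d\,\|H\|_2\left(4\ln d+\ln2+\tfrac14\right).
\end{equation}
Since $4\sqrt d\,\|H\|_2=2\sqrt2\,W\leq3\Gamma(H)$ and $\ln2+1/4<1$, the claim follows.

\section{Optimal measurements for a depolarized qubit}\label{app:qubit}

Here we take $d=2$, $\tau={\bf 1}/2$, $H=\omega\sigma_z/2$, and $\gamma=\Gamma(H)=\sqrt{8/3}\,\omega$.
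The Kolmogorov generator
\begin{equation}
{\bf Q}=\frac{3\gamma}{4}\begin{bmatrix}-1&0&20/27&1\\1&-1&0&0\\0&1&-1&0\\0&0&7/27&-1\end{bmatrix}
\end{equation}
has the stationary distribution $\pi=(27,27,27,7)^\T/88$.
Its eigenvectors for $-\gamma$ and $-\gamma+\ii\omega$ have components $\pi_j(-3)^{j-1}$ and $\pi_j\zeta^{j-1}$, where $\zeta=3/(\ii\sqrt6-1)$.
These are the eigenvalues that govern $\langle\sigma_z\rangle$ and $\langle\sigma_x\rangle+\ii\langle\sigma_y\rangle$.
It follows that $L_\gamma$ is represented by ${\bf Q}$ for the effects
\begin{multline}
E_j=\pi_j\Big[{\bf 1}+\frac{(-3)^{j-1}}{54}\sigma_z\\
+\frac{{\rm Re}\,\zeta^{j-1}}{2}\sigma_x-\frac{{\rm Im}\,\zeta^{j-1}}{2}\sigma_y\Big].
\end{multline}
They are positive, because their Bloch vectors have squared length at most $[1+(9/7)^3]/4<1$.

For comparison, take the tetrahedral SIC-POVM and $H=(\omega/2)\sum_\mu k_\mu\sigma_\mu$ with a unit vector $k$.
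By Appendix~C of Ref.~\cite{Kiktenko2020}, the twelve off-diagonal elements of ${\bf H}$ are $(\omega/2)(\pm k_\mu\pm k_\nu)$ with $\mu<\nu$.
The two largest numbers $|k_\mu|$ sum to at least $1$, with equality when $k$ lies along a coordinate axis.
Hence $\delta_{\rm quant}=\omega/2$ and $\gamma_{\rm SIC}=2\omega$.

\end{document}
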